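# A short proof of the graph Γ-limit of the single-well Modica–Mortola functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Okamoto and Uesaka computed the Γ-limit of the one-dimensional single-well Modica–Mortola functional under Hausdorff convergence of graphs. We give a short elementary proof. For the lower bound, the triangle inequality replaces their unfolding by arc length. For the upper bound, we partition the domain and place one excursion in each cell, so that no cut-off of profiles or diagonal argument is needed. The proof also gives an explicit rate, weakens the hypotheses on the potential, and yields their compactness theorem and their Γ-limit of the Kobayashi–Warren–Carter energy.

## 1. Results

Let $M$ be a nondegenerate compact interval or the circle $\mathbb R/\mathbb Z$. Write $|M|$ for its length and $M^\circ=M\setminus\partial M$. Throughout we assume:

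**(F1)** $F:\mathbb R\to[0,\infty)$ is continuous and vanishes exactly at $1$.

For $v\in H^1(M)\subset C(M)$ and $t\in\mathbb R$, put
$$
E_\varepsilon(v)=\int_M\Big(\frac\varepsilon2|v'|^2+\frac{F(v)}{2\varepsilon}\Big)dx,\qquad
\Phi(t)=\int_1^t\sqrt{F(s)}\,ds,\qquad G=|\Phi|.
$$

We identify set-valued functions with their graphs. Thus $K$ always denotes a nonempty compact subset of $M\times\mathbb R$, with fibres $K(x)=\{t:(x,t)\in K\}$. We write $v_\varepsilon\xrightarrow{g}K$ if the Hausdorff distance $d_H(\operatorname{graph}v_\varepsilon,K)$ tends to $0$.

Let $\mathcal A_0$ be the class of those $K$ for which every fibre is an interval $[\xi^-(x),\xi^+(x)]$ containing $1$, and $\Sigma=\{x:K(x)\ne\{1\}\}$ is at most countable. Whenever the fibres are such intervals, put
$$
g^\pm(x)=G(\xi^\pm(x)),\qquad
e(x)=2\big(g^-(x)+g^+(x)\big)-\kappa(x)\max\{g^-(x),g^+(x)\},
$$
where $\kappa=1$ on $\partial M$ and $\kappa=0$ on $M^\circ$. Then $e\ge0$, and $e>0$ exactly on $\Sigma$. Define
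$$
E_0(K)=\sum_{x\in M}e(x)\quad\text{if }K\in\mathcal A_0,\qquad E_0(K)=\infty\quad\text{otherwise}.
$$

Finally, fix a continuous weight $\alpha:\mathbb R\to[0,\infty)$ and put $\alpha_K(x)=\inf_{t\in K(x)}\alpha(t)$. Since $K$ is compact, $\alpha_K$ is lower semicontinuous.

**Theorem 1 (Γ-limit).** *Let $\mu$ be a finite nonnegative Borel measure on $M^\circ$.*

*(i) If $v_\varepsilon\in H^1(M)$ and $v_\varepsilon\xrightarrow{g}K$, then*
$$
E_0(K)+\int\alpha_K\,d\mu\le\liminf_{\varepsilon\to0}\Big(E_\varepsilon(v_\varepsilon)+\int\alpha(v_\varepsilon)\,d\mu\Big).
$$
*In particular, $K\in\mathcal A_0$ if the right side is finite.*

*(ii) For every $K\in\mathcal A_0$ there are $w_\varepsilon\in H^1(M)$ with $w_\varepsilon\xrightarrow{g}K$ and*
$$
E_\varepsilon(w_\varepsilon)+\int\alpha(w_\varepsilon)\,d\mu\longrightarrow E_0(K)+\int\alpha_K\,d\mu .
$$

**Theorem 2 (compactness).** *Assume also*

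**(F2)** $\liminf_{|t|\to\infty}F(t)>0$.

*If $\varepsilon_j\to0$ and $\sup_jE_{\varepsilon_j}(v_j)<\infty$, then a subsequence satisfies $v_j\xrightarrow{g}K$ for some $K\in\mathcal A_0$.*

The Kobayashi–Warren–Carter (KWC) energy of $(u,v)\in L^1(M)\times H^1(M)$ is $W_\varepsilon(u,v)=V(u,v)+E_\varepsilon(v)$, where
$$
V(u,v)=\sup\Big\{\int u\varphi'\,dx:\ \varphi\in C^1_c(M^\circ),\ |\varphi|\le\alpha(v)\Big\}.
$$
Put $W_0(u,K)=\int_{M^\circ}\alpha_K\,d|Du|+E_0(K)$ if $u\in BV(M^\circ)$, and $W_0(u,K)=\infty$ otherwise.

**Theorem 3 (KWC energy).** *Assume $\alpha(1)>0$.*

*(i) If $u_\varepsilon\to u$ in $L^1$ and $v_\varepsilon\xrightarrow{g}K$, then $W_0(u,K)\le\liminf_{\varepsilon\to0} W_\varepsilon(u_\varepsilon,v_\varepsilon)$.*

*(ii) For all $u\in BV(M^\circ)$ and $K\in\mathcal A_0$ there are $w_\varepsilon\in H^1(M)$ with $w_\varepsilon\xrightarrow{g}K$ and $W_\varepsilon(u,w_\varepsilon)\to W_0(u,K)$.*

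### Previous work

These results are due to Giga, Okamoto and Uesaka [GOU] in the following form.

- Their main theorem, Theorem 2.1, is Theorem 1 with $\alpha(t)=t^2$ and $\mu=b\delta_a$, where $a\in M^\circ$ and $b\ge0$. It assumes (F1) and (F2).
- Their Theorem 2.2 is Theorem 2 under the stronger condition $F(t)\ge c_0t^2-c_1$ with $c_0>0$.
- Their Theorem 2.3 is Theorem 3 with $\alpha(t)=\sigma t^2$, under (F1) and (F2). If $\sigma=0$, the variable $u$ plays no role and Theorem 1 applies.

For $\alpha(t)=t^2$ we have $\alpha_K=\max\{\xi^-,0\}^2$. The positive part is missing in [GOU], a misprint corrected in [GOSU, Remark 4(iii)]. The correction is necessary: apply Theorem 1(ii) with $K(a)=[-1,1]$ and all other fibres equal to $\{1\}$.

The lower bound in [GOU] reparametrizes the graphs of $G(v_\varepsilon)$ by arc length and extracts a limit of these "unfoldings". It then identifies relaxed limits through that limit and decomposes it into countably many excursions. The upper bound cuts off optimal profiles with a separate tolerance at each point of $\Sigma$, and ends with a diagonal argument.

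Giga, Okamoto, Sakakibara and Uesaka [GOSU] treat higher dimensions and general weights $\alpha$, reducing to one dimension by slicing. The recent paper [GKOS] quotes the compactness, lower bound and recovery results of [GOU]. I know of no simpler proof in the literature than that of [GOU]. Related energies were studied earlier, without the graph topology, in [ABS].

### What is new

The main contribution is the proof. For Theorem 1 it uses only one-variable calculus, Fatou's lemma and dominated convergence. No result of the papers above is used. The proof also gives two improvements.

1. Theorems 1 and 3 need no condition on $F$ at infinity, and Theorem 2 needs only (F2).
2. The recovery family has graph error and energy excess $O(\varepsilon^{1/3})$, with constants independent of $F$ and $\Sigma$. It can be made to converge pointwise on $M^\circ$ to any prescribed selection of $K$ (Proposition 5).

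Several ingredients are classical. Identity (1) below is the Modica–Mortola trick [MM, M], and localization to finitely many disjoint intervals is standard [B]. Speeding up the optimal profile so that it reaches the well in finite time goes back to Modica [M]. Matching maxima and minima on small cells is a familiar device in Hausdorff approximation, a subject surveyed in [S].

## 2. Three elementary facts

Completing the square gives, almost everywhere,
$$
\frac\varepsilon2|v'|^2+\frac{F(v)}{2\varepsilon}
=|(\Phi\circ v)'|+\frac\varepsilon2\Big(|v'|-\frac{\sqrt{F(v)}}{\varepsilon}\Big)^2. \tag{1}
$$

Every absolutely continuous $f$ on $[p,q]$ satisfies
$$
\int_p^q|f'|\,dx\ \ge\ 2(\max f-\min f)-|f(p)-f(q)|. \tag{2}
$$
Indeed, let the two extreme values be attained at $y\le z$, in either order. The integral is at least $|f(p)-f(y)|+|f(y)-f(z)|+|f(z)-f(q)|$. By the triangle inequality, the first and third terms add up to at least $|f(y)-f(z)|-|f(p)-f(q)|$.

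Lastly, suppose $v_j\xrightarrow{g}K$. By the definition of $d_H$, the $v_j$ are uniformly bounded, and:

**(H1)** If $x_j\to x$, every cluster point of $v_j(x_j)$ lies in $K(x)$. In particular, $\liminf_j\alpha(v_j(x_j))\ge\alpha_K(x)$.

**(H2)** If $t\in K(x)$, there are $x_j\to x$ with $v_j(x_j)\to t$.

On the circle, "interval" means "arc".

## 3. The lower bound

**Proposition 4.** *If $\varepsilon_j\to0$ and $v_j\xrightarrow{g}K$, then $E_0(K)\le\liminf_jE_{\varepsilon_j}(v_j)$.*

*Proof.* Passing to a subsequence, we may assume $E_{\varepsilon_j}(v_j)\to L<\infty$.

*Step 1: the fibres are intervals containing $1$.* Let $J\subset M$ be a nondegenerate closed interval, and let $p_j$ minimize $F(v_j)$ on $J$. Then
$$F(v_j(p_j))\le 2\varepsilon_jE_{\varepsilon_j}(v_j)/|J|\to0.$$
Since the $v_j$ are uniformly bounded, (F1) gives
$$
p_j\in J,\qquad v_j(p_j)\to1. \tag{3}
$$
So $K$ meets $J\times\{1\}$ for every $J$. As $K$ is closed, it contains $M\times\{1\}$.

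Now let $t$ lie strictly between two points of $K(x)$. By (H2) and the intermediate value theorem, there are $x_j\to x$ with $v_j(x_j)=t$ for large $j$. Hence $t\in K(x)$ by (H1).

*Step 2: the cost of one point.* Put $f_j=\Phi\circ v_j$. Let $x\in M$, and let $U$ be a small interval that is a neighbourhood of $x$ in $M$. We claim that
$$
\liminf_j\int_U|f_j'|\,dx\ge e(x). \tag{4}
$$
Choose $p_j$ and $q_j$ as in (3), in fixed closed subintervals of $U$ lying strictly to the left and to the right of $x$. If $x$ is the left endpoint of $M$, take $p_j=x$ instead. If it is the right endpoint, take $q_j=x$.

Every sequence in $M$ that tends to $x$ eventually lies in $[p_j,q_j]$. So (H2) gives
$$
\liminf_j\Big(\max_{[p_j,q_j]}f_j-\min_{[p_j,q_j]}f_j\Big)\ge\Phi(\xi^+(x))-\Phi(\xi^-(x))=g^+(x)+g^-(x).
$$
By (3), together with (H1) if $x\in\partial M$,
$$
\limsup_j|f_j(p_j)-f_j(q_j)|\le\kappa(x)\max\{g^-(x),g^+(x)\}.
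$$
Now (2) gives (4).

*Step 3: summation.* The points of a finite set $S\subset M$ have disjoint neighbourhoods $U$. Thus (1) and (4) give $\sum_{x\in S}e(x)\le L$. Taking the supremum over $S$ yields $\sum_{x\in M}e(x)\le L$. A family with finite sum has at most countably many positive terms, so $\Sigma=\{e>0\}$ is at most countable. Hence $K\in\mathcal A_0$ and $E_0(K)\le L$. ∎

## 4. The upper bound

A single excursion to the lowest and highest values of $K$ over a small cell approximates all fibres over that cell at once. Its cost involves a supremum over the cell, whereas $E_0$ involves a sum.

**Proposition 5.** *Let $K\in\mathcal A_0$ with $K\subset M\times[1-R,1+R]$, $R>0$. Choose any $\theta(x)\in K(x)$ for each $x\in M^\circ$. Then there are Lipschitz functions $w_\varepsilon:M\to[1-R,1+R]$, defined whenever $20R\varepsilon^{1/3}<|M|$, such that*
$$
d_H(\operatorname{graph}w_\varepsilon,K)\le20R\,\varepsilon^{1/3},\qquad
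E_\varepsilon(w_\varepsilon)\le E_0(K)+\tfrac12|M|\,\varepsilon^{1/3},
$$
*and $w_\varepsilon(x)\to\theta(x)$ as $\varepsilon\to0$ for every $x\in M^\circ$.*

*Proof.* Put $h=\varepsilon^{1/3}$ and $\ell=10Rh$, so that $2\ell<|M|$.

*Excursions.* The function
$$
\tau(t)=\int_1^t\frac{ds}{\varepsilon^{-1}\sqrt{F(s)}+h^{-1}}
$$
is $C^1$, with $\tau(1)=0$ and $0<\tau'\le h$. Let $s,t\in[1-R,1+R]$ satisfy $(s-1)(t-1)\le0$. Let $z:\mathbb R\to\mathbb R$ move at unit speed from $0$ to $\tau(s)$, then to $\tau(t)$, then back to $0$, and vanish before and after.

We call $\gamma=\tau^{-1}\circ z$ the *excursion* $1\to s\to t\to1$. It is Lipschitz and equals $1$ outside an interval of length $2|\tau(s)|+2|\tau(t)|\le4Rh<\ell/2$. Almost everywhere on that interval,
$$
|\gamma'|=\varepsilon^{-1}\sqrt{F(\gamma)}+h^{-1}. \tag{5}
$$
The variations of $\Phi\circ\gamma$ on the three legs are $G(s)$, $G(s)+G(t)$ and $G(t)$.

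*Cells.* List $\Sigma\cap M^\circ$ without repetition as $a_1,a_2,\dots$. Call $a_k$ *marked* if it is at distance at least $2\ell$ from every point of $\partial M\cup\{a_1,\dots,a_{k-1}\}$. Marked points are at least $2\ell$ apart, and each $a_k$ is marked once $\varepsilon$ is small.

Take the intervals of length $\ell$ centred at the marked points. The remaining gaps have length at least $\ell$, so they can be cut into intervals with lengths in $[\ell,2\ell]$. Assign each division point to one of its two adjacent intervals. This partitions $M$ into finitely many disjoint *cells*, none of which contains two points of $\partial M$.

For a cell $J$, the set $K(J)=\bigcup_{x\in J}K(x)$ is an interval containing $1$. Write its closure as $[\xi_J^-,\xi_J^+]$. Since $G$ is continuous and monotone on each side of $1$,
$$
g_J^\pm:=G(\xi_J^\pm)=\sup_{x\in J}g^\pm(x). \tag{6}
$$

*Definition of $w_\varepsilon$.* On a cell $J$, use the excursion with $\{s,t\}=\{\xi_J^-,\xi_J^+\}$ and $G(s)\ge G(t)$, placed as follows.

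- If $J$ does not meet $\partial M$, let $c$ be its midpoint. Translate the excursion so that it passes through the value $\theta(c)$ at $c$.
- If $J$ contains the left endpoint of $M$, translate the excursion so that its first leg ends there, and discard that leg. At the right endpoint, use the mirror image.

Excursions last less than $\ell/2$, so $w_\varepsilon=1$ near every division point. Thus $w_\varepsilon$ is Lipschitz, and $w_\varepsilon(J)=\overline{K(J)}$ for every cell $J$.

*Convergence.* The last equality gives $d_H(\operatorname{graph}w_\varepsilon,K)\le2\ell$, since cells have length at most $2\ell$. If $x\in\Sigma\cap M^\circ$, then $x$ is the midpoint of a cell for all small $\varepsilon$, and $w_\varepsilon(x)=\theta(x)$. If $x\in M^\circ\setminus\Sigma$, then $w_\varepsilon(x)\to1=\theta(x)$ by (H1).

*Energy.* Let $\kappa_J=1$ if $J$ meets $\partial M$, and $\kappa_J=0$ otherwise. Adding the legs gives
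$$
\int_J|(\Phi\circ w_\varepsilon)'|\,dx=2(g_J^-+g_J^+)-\kappa_J\max\{g_J^-,g_J^+\}\le\sum_{x\in J}e(x).
$$
The inequality follows from (6): $g_J^\pm$ is at most $\sum_{x\in J}g^\pm(x)$, and at least the value of $g^\pm$ at the point of $J\cap\partial M$, if there is one.

By (5), the last term of (1) equals $\varepsilon/(2h^2)=h/2$ during the excursions, and it vanishes elsewhere. Integrating (1) and summing over the cells gives $E_\varepsilon(w_\varepsilon)\le E_0(K)+|M|h/2$. ∎

**Proof of Theorem 1.** (i) Take a sequence $\varepsilon_j\to0$ realizing the lower limit. Apply Proposition 4 to the first term. Apply (H1) and Fatou's lemma to the second.

(ii) Use Proposition 5, with $\theta(x)$ a minimizer of $\alpha$ on $K(x)$, and put $w_\varepsilon=1$ for the remaining values of $\varepsilon$. Dominated convergence gives $\int\alpha(w_\varepsilon)\,d\mu\to\int\alpha_K\,d\mu$. Propositions 4 and 5 give $E_\varepsilon(w_\varepsilon)\to E_0(K)$, also when $E_0(K)=\infty$. ∎

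This completes the proof of the main theorem.

## 5. Compactness and the KWC energy

**Proof of Theorem 2.** Let $C$ bound the energies, and let $p_j$ minimize $F(v_j)$ on $M$. Then $F(v_j(p_j))\le2C\varepsilon_j/|M|$, so $v_j(p_j)\to1$ by (F1) and (F2). By (1),
$$
\max_MG(v_j)\le G(v_j(p_j))+C.
$$
By (F2), $G(t)\to\infty$ as $|t|\to\infty$. Hence all the graphs lie in one compact subset of $M\times\mathbb R$.

The nonempty compact subsets of a compact metric space form a compact space under $d_H$ (Blaschke's theorem [BBI, Theorem 7.3.8]). So a subsequence of the graphs converges to some $K$, and $K\in\mathcal A_0$ by Proposition 4. ∎

**Proof of Theorem 3.** (i) We may assume the lower limit is finite. Take a sequence $\varepsilon_j\to0$ realizing it, write $u_j,v_j$ for the corresponding functions, and put $L=\liminf_jV(u_j,v_j)<\infty$. By Proposition 4, $E_0(K)<\infty$, and it suffices to show that $u\in BV(M^\circ)$ and $\int\alpha_K\,d|Du|\le L$.

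The set $\Omega=\{x\in M^\circ:\alpha_K(x)>0\}$ is open. Let $\varphi\in C_c^1(\Omega)$ satisfy $|\varphi|<\alpha_K$ on $\Omega$. Then $|\varphi|\le\alpha(v_j)$ for all large $j$. Otherwise, along a subsequence, there would be $x_j\to x\in\operatorname{supp}\varphi$ with $|\varphi(x_j)|>\alpha(v_j(x_j))$, and (H1) would give $|\varphi(x)|\ge\alpha_K(x)$. Therefore
$$
\int u\varphi'\,dx=\lim_j\int u_j\varphi'\,dx\le L. \tag{7}
$$
Since $\alpha_K$ has a positive minimum on each compact subset of $\Omega$, (7) shows that $u\in BV_{\rm loc}(\Omega)$.

Being positive and lower semicontinuous on $\Omega$, the function $\alpha_K$ is the pointwise limit there of functions $\psi_n\in C^1_c(\Omega)$ with $0\le\psi_n<\alpha_K$. (Take nonnegative $b_n\in C_c(\Omega)$ increasing to $\alpha_K$, and mollify $\max\{b_n-1/n,0\}$ at a small enough scale.) Put $\varphi=\psi_n\eta$ in (7), and take the supremum over $\eta\in C_c^1(\Omega)$ with $|\eta|\le1$. This gives $\int_\Omega\psi_n\,d|Du|\le L$. By Fatou's lemma,
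$$
\int_\Omega\alpha_K\,d|Du|\le L. \tag{8}
$$

Choose $\rho>0$ with $\alpha>\alpha(1)/2$ on $[1-\rho,1+\rho]$. At every point of $Z=\{x\in M^\circ:\alpha_K(x)\le\alpha(1)/2\}$ we have $e(x)\ge\min\{G(1-\rho),G(1+\rho)\}>0$. Since $E_0(K)<\infty$, the set $Z$ is finite.

By (8), $|Du|(M^\circ\setminus Z)\le2L/\alpha(1)$. So $u$ has bounded variation, and hence finite one-sided limits, on each of the finitely many components of $M^\circ\setminus Z$. It follows that $u\in BV(M^\circ)$. As $\alpha_K=0$ on $M^\circ\setminus\Omega$, (8) is the required inequality.

(ii) Take $w_\varepsilon$ from Theorem 1(ii) with $\mu=|Du|$. Integration by parts gives $V(u,w_\varepsilon)\le\int\alpha(w_\varepsilon)\,d|Du|$. Hence $\limsup_{\varepsilon\to0}W_\varepsilon(u,w_\varepsilon)\le W_0(u,K)$, and part (i) gives convergence. ∎
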